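\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Bracket width of Hamiltonian Lie algebras]{Bracket width of simple Lie algebras of Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\name}[1]{\textsc{#1\/}}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Imm}{Im}
\def\O{{\mathcal O}}
\newcommand{\LL}{\mathcal L}
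\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}

\begin{document}

\begin{abstract}
The brackets of Hamiltonian vector fields on a smooth affine symplectic variety span a simple Lie algebra. For a complex surface, we show that if every element of this algebra is a single bracket, then the surface is fibred by affine lines or punctured affine lines, or can be completed by a cycle of rational curves. In all other cases the bracket width is exactly two. This applies to every surface of logarithmic general type and to every non-ruled surface. We deduce that simple Lie algebras of Hamiltonian vector fields of bracket width two occur on varieties of every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

Every element of a perfect group is a product of commutators, and every element of a perfect Lie algebra is a sum of brackets. The {\it bracket width} of a Lie algebra $L$ is the least number of brackets which suffices to write every element of $[L,L]$ as their sum. Simplicity tends to make such numbers small. A single commutator suffices in a finite non-abelian simple group \cite{LOST}, and a single bracket suffices in a finite-dimensional complex simple Lie algebra \cite{Br}.

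The first simple Lie algebras of bracket width greater than one were found by \name{Dubouloz}, \name{Kunyavski\u\i} and \name{Regeta} \cite[Theorem~A]{DKR}. They are the algebras $\Ve(C)$ of vector fields on certain affine curves with one place at infinity. These authors asked for the exact widths of their examples, and for geometric properties of a variety which force the width to exceed one \cite[Section~5]{DKR}. Later work on these questions has produced upper bounds. \name{Makedonskyi} and \name{Regeta} \cite{MR} treated curves, and \name{Andrist} and \name{Regeta} \cite{AR} proved that the width of $\Ve(X)$ is at most $(n+1)^2$ for every smooth affine variety $X$ of dimension $n$.

Lower bounds are harder to obtain once the dimension exceeds one. At a place of a curve, one can change two vector fields linearly so that their orders differ, and then the order of their bracket is known. On a surface, two elements of very high degree can have a bracket of low degree. Controlling such cancellations is the central difficulty of the plane Jacobian Conjecture. Accordingly, the lower bound of \cite[Theorem~B]{DKR}, which concerns Hamiltonian vector fields on Danielewski surfaces, depends on an unproved hypothesis of Jacobian type. To our knowledge, no unconditional lower bound was known for the simple algebras of all vector fields, or of Hamiltonian vector fields, on any affine variety of dimension at least two.

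In this paper we obtain such bounds in the Hamiltonian case. For a smooth affine symplectic variety $(X,\omega)$, let $\mathcal H(X)\cong\O(X)/k$ be the Lie algebra of Hamiltonian vector fields, and put
$$
\LL(X)=[\mathcal H(X),\mathcal H(X)].
$$
This Lie algebra is simple (Proposition \ref{prop:simple}). For Danielewski surfaces it is the algebra studied in \cite{DKR}. Its width is one for the affine plane and for the two-dimensional torus with their standard forms \cite[Section~4]{DKR}. Our first main result shows that this behaviour is confined to very special surfaces.

\begin{thA} (Corollary \ref{cor:main} and Proposition \ref{prop:trich})
Let $(S,\omega)$ be a symplectic affine surface. Then the bracket width of $\LL(S)$ is equal to two, except possibly in the following cases, in which it is one or two:
\begin{itemize}
\item[(i)] $S$ admits a morphism onto a curve with general fibre $\A^1$ or $\mathbb G_m$;
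\item[(ii)] $S$ is the complement of a cycle of rational curves in a smooth projective surface.
\end{itemize}
In particular, the width is two if $S$ is of logarithmic general type, or if $S$ is not birationally ruled.
\end{thA}

The criterion that we actually prove is read off from the boundary divisor of $S$, and it also covers some fibred surfaces. For instance, it applies to smooth surfaces obtained by adding lower order terms to the equation of a Kleinian singularity of type $D$ or $E$ (Example \ref{ex:hyp}). It does not apply to type $A$, that is, to the Danielewski surfaces themselves.

The lower bound amounts to finding an exact $2$-form on $S$ which is not of the form $df\wedge dg$ (Theorem \ref{thm:main}). We make no attempt to bound the degrees of $f$ and $g$. Instead, a maximum principle selects a boundary curve on which the leading term of $df\wedge dg$ equals $\varphi\,d\psi/\psi$, where $\varphi$ is a section of a line bundle that does not depend on $f$ and $g$. The unknown degrees enter only through the residues of $d\psi/\psi$. These are integers, so a count of parameters becomes possible. The existence of $\varphi$ is a variant of a lemma going back to \name{Dixmier} \cite{Dix} and \name{Joseph} \cite{Jos}, which is used for Newton polygons of Jacobian pairs, see \cite{GGV}.

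The obstruction persists when $g$ is allowed to be a rational function. This lets us carry it over to higher dimension, which gives our second main result.

\begin{thB} (Theorem \ref{thm:higher})
For every $n\ge1$ there is a symplectic affine variety $X$ of dimension $2n$ such that the simple Lie algebra $\LL(X)$ has bracket width two. One can take the product of any symplectic affine surface of logarithmic general type with a torus $\mathbb G_m^{2n-2}$ carrying a very general invariant symplectic form.
\end{thB}

For the algebra of all vector fields, by contrast, a torus factor always forces width one \cite[Section~2]{DKR}.

\medskip

\noindent{\it Notation and conventions.} The ground field $k$ is uncountable, algebraically closed and of characteristic zero, for example $k=\mathbb C$. Countable fields are discussed in Remark \ref{rem:countable}. Varieties are irreducible. A symplectic affine variety is a smooth affine variety of positive dimension with a closed non-degenerate algebraic $2$-form $\omega$. We denote the Poisson bracket by $\{\cdot,\cdot\}$ and put $\theta_f=\{f,\cdot\}$. On a surface, $df\wedge dg=\{f,g\}\,\omega$. From now on `width' means `bracket width'.

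\section{Simplicity and an upper bound for the width}

Let $(X,\omega)$ be a symplectic affine variety of dimension $2n$. Write $\O=\O(X)$, and let $\PP=\PP(X)\subset\O$ be the linear span of all Poisson brackets, so that $\LL(X)\cong\PP/(\PP\cap k)$. If $X$ is a surface, then $\PP$ consists of the functions $h$ for which $h\omega$ is exact.

If $df$ does not vanish at a point $x$, then $\theta_f=\partial/\partial z_1$ in suitable formal coordinates $z_1,\dots,z_{2n}$ at $x$. Hence $\PP$ maps onto $\O/\mathfrak m_x^r$ for all $x$ and $r$. In particular, the fields $\theta_u$ with $u\in\PP$ span every tangent space, and a differential operator which vanishes on $\PP$ is zero.

The simplicity statement below follows from a standard argument of \name{Herstein} \cite{Her}, which we include for completeness. The last step of the proof is \name{Roman'kov}'s argument bounding the width by the number of generators \cite{Rom}.

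\begin{proposition}\label{prop:simple}
The Lie algebra $\LL(X)$ is simple, and its width is at most two.
\end{proposition}

\begin{proof}
If $J$ is a Lie ideal of $\PP$ with $\{J,J\}\subset k$, then $\theta_u^3$ vanishes on $\PP$ for every $u\in J$. Hence $\theta_u=0$, and $J\subset k$. In particular, $\LL(X)$ is not abelian.

Let $I\not\subset k$ be a Lie ideal of $\PP$, and put $I_1=\{I,I\}$ and $I_2=\{I_1,I_1\}$. By the above, $\{I_2,I_2\}\ne0$. The identity $\{uv,w\}=\{u,vw\}+\{v,uw\}$ shows that
$$
T=\{u\in\O\mid\{u,\O\}\subset I\}
$$
is closed under multiplication. The Jacobi identity gives $I_1\subset T$ and $\{I_2,\O\}\subset I_1$. For $u,v\in I_2$ and $w\in\O$ we get
$$
\{u,v\}w=\{u,vw\}-v\{u,w\}\in T.
$$
So $T$ contains the ideal of the ring $\O$ generated by $\{I_2,I_2\}$. This ideal is non-zero and stable under the $\theta_u$ with $u\in\PP$. It is therefore stable under all vector fields, and so equals $\O$. Thus $I=\PP$, and $\LL(X)$ is simple.

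By noetherian induction, there is a finite-dimensional subspace $V\subset\PP$ which maps onto $\O/\mathfrak m_x^{4n+2}$ for all $x\in X$. Call a pair $(f,g)\in V^2$ {\it bad at $x$} if the differentials of the functions $\theta_f^i(g)$ and $\theta_g^i(f)$, $1\le i\le4n$, do not span the cotangent space at $x$. Fix $x$ and $f$ with $df(x)\ne0$, and take formal coordinates with $\theta_f=\partial_{z_1}$. The entries of the $4n\times2n$ matrix $\big(\partial_{z_j}\partial_{z_1}^i g(x)\big)$ are independent linear forms in $g\in V$, so its rank drops in codimension $2n+1$. The same holds with $f$ and $g$ exchanged, and the condition $df(x)=dg(x)=0$ has codimension $4n$. Hence the pairs which are bad at $x$ have codimension greater than $\dim X$, and there is a pair $(f,g)$ which is nowhere bad.

Let $\mathfrak g\subset\PP$ be the Lie algebra generated by this pair. Then the module $\Omega^1_{\O/k}$ is generated by differentials of elements of $\{\mathfrak g,\mathfrak g\}$. The rule $a\,db\mapsto\{a,b\}$ defines a $k$-linear surjection $\Omega^1_{\O/k}\to\PP$. Together with the Jacobi identity, this gives
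$$
\PP=\{\{\mathfrak g,\mathfrak g\},\O\}\subset\{\mathfrak g,\PP\}.
$$
The elements $u\in \O$ with $\{u,\PP\}\subset\{f,\PP\}+\{g,\PP\}$ form a Lie subalgebra containing $f$ and $g$. Hence $\PP=\{f,\PP\}+\{g,\PP\}$.
\end{proof}

\section{Logarithmic differentials on curves}

In this section we prove the statement on curves to which the lower bound will be reduced. Let $C$ be a smooth projective curve of genus $\gamma$, let $\Sigma$ be a reduced divisor consisting of $s\ge0$ points, and let $\Lambda$ be a divisor of degree $N$. We view sections of $\O_C(\Lambda)$ as rational functions, and sections of $\O_C(K_C+\Sigma+\Lambda)$ as rational $1$-forms.

\begin{proposition}\label{prop:curve}
Assume that $\gamma\ge1$ or $s\ge3$, and that $N>2\gamma+s$. At each point of $\Sigma$, fix a non-zero element of the fibre of $\O_C(K_C+\Sigma+\Lambda)$. Then there is a section $\sigma\in H^0(C,K_C+\Sigma+\Lambda)$ with these values which cannot be written as
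$$
\sigma=\varphi\,\frac{d\psi}{\psi},\qquad \varphi\in H^0(C,\Lambda),\quad\psi\in k(C)^*.
$$
\end{proposition}

\begin{proof}
Let $k_0\subset k$ be a countable algebraically closed subfield over which all the data are defined. Since $H^1(C,K_C+\Lambda)=0$, the sections with the given values form an affine space $W$ of dimension $N+\gamma-1$, defined over $k_0$. Choose $\sigma\in W$ with coordinates algebraically independent over $k_0$, and suppose that $\sigma=\varphi\,d\psi/\psi$.

Let $Q\in\Sigma$. The value of $\sigma$ at $Q$ is non-zero, so the residue $r_Q=\ord_Q\psi$ of $d\psi/\psi$ is a non-zero integer. The value of the section $\varphi$ at $Q$ is then the given value divided by $r_Q$. Thus $\varphi$ lies in an affine space defined over $k_0$, of dimension $h^0(\Lambda-\Sigma)=N-s+1-\gamma$.

Let $k_1\subset k$ be the algebraic closure of the field generated over $k_0$ by the coordinates of $\varphi$. Write $\dv\varphi+\Lambda=P_1+\dots+P_N$. A pole of $d\psi/\psi$ outside $\Sigma$ must be one of the points $P_i$. Hence $\dv\psi$ is defined over $k_1$. So is a scalar multiple of $\psi$, and therefore so is $\sigma$. This gives
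$$
N+\gamma-1\le\operatorname{trdeg}_{k_0}k_1\le N-s+1-\gamma,
$$
that is, $2\gamma-2+s\le0$. We are left with the case $\gamma=1$, $s=0$, in which both inequalities are equalities.

In this case $P_1+\dots+P_N$ is a generic member of $|\Lambda|$ over $k_0$. Since $P_N$ is determined by the other points, $(P_1,\dots,P_{N-1})$ is a generic point of $C^{N-1}$. Writing $\dv\psi=\sum r_iP_i$, we obtain
$$
\sum_{i<N}(r_i-r_N)P_i\sim-r_N\Lambda .
$$
By genericity, all the $r_i$ are equal. Their sum is zero, so $\psi$ is constant and $\sigma=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:countable}
This is the only step in the proof of Theorem A which needs $k$ to be uncountable, and the assumption can be dropped when $\gamma+s\ge3$. Indeed, take the field of definition $k_0$ to be finitely generated. For $r\in k^N\times(k^*)^s$, let $Y_r\subset W$ be the set of those $\sigma=\varphi\nu$ for which $\dv\varphi+\Lambda=P_1+\dots+P_N$ and $\nu$ has at most simple poles, with residue divisor $\sum r_iP_i+\sum r_QQ$. As above,
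$$
\dim Y_r\le(N-s+1-\gamma)+\gamma<\dim W.
$$
The sets $Y_r$ form a constructible family defined over $k_0$. So there is an integer $e$ such that each $Y_r$ lies on a hypersurface of degree at most $e$, which can be chosen over $k_0$ when $r$ is integral. A point with coordinates $(\tau,\tau^{e+1},\tau^{(e+1)^2},\dots)$ lies on no such hypersurface over $k_0$ if $\tau\in k$ has sufficiently large degree over $k_0$.
\end{remark}

\section{Hamiltonian vector fields on affine surfaces}

\subsection{Admissible completions}
By a {\it completion} of a smooth affine surface $S$ we mean a smooth projective surface $\bar S\supset S$ such that $D=\bar S\setminus S$ is a divisor with simple normal crossings. The divisor $D$ is connected and is the support of an effective ample divisor \cite{Goo}. For a component $C$ of $D$, let $\Sigma_C=(D-C)|_C$ and $s(C)=\deg\Sigma_C$. The following is a slight variant of the usual notion of an admissible boundary graph, compare \cite{FKZ}, \cite{PZ}.

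\begin{definition}
A component $C$ of $D$ is {\it essential} if it has positive genus or $s(C)\ge3$. The completion is {\it admissible} if $D$ has an essential component, and every inessential component $E$ either has $E^2\le-2$, or has $E^2=-1$ and meets the union of the essential components in two points.
\end{definition}

\begin{proposition}\label{prop:trich}
A smooth affine surface $S$ with no admissible completion satisfies condition {\rm(i)} or {\rm(ii)} of Theorem A. Moreover, such a surface is birationally ruled and is not of logarithmic general type.
\end{proposition}

\begin{proof}
Take a completion with the least possible number of boundary components. Suppose first that $E^2\ge0$ for an inessential component $E$. Blowing up points of $E$, chosen in $\Sigma_E$ whenever it is non-empty, we reach a completion in which $E^2=0$ and $s(E)\le2$. Then $E$ is a fibre of a $\mathbb P^1$-fibration, whose general fibre $F$ satisfies $F\cdot D=s(E)\le2$. This gives (i). As $(K_{\bar S}+D)\cdot F\le0$, the divisor $K_{\bar S}+D$ is not big.

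Suppose now that all inessential components have negative self-intersection. By minimality, an inessential $(-1)$-curve $E$ meets another component $C$ in two points. Then either $C$ is essential or $D=C+E$. So the completion would be admissible if $D$ had an essential component. Hence $D$ is a chain or a cycle of rational curves. In a chain all self-intersections would be at most $-2$, which is impossible since $D$ supports an ample divisor $A$. This gives (ii). By adjunction, $(K_{\bar S}+D)\cdot A=0$. Hence $K_{\bar S}+D$ is not big. Also $K_{\bar S}\cdot A<0$, so $\bar S$ is birationally ruled.
\end{proof}

Our next task is to choose the orders of the poles of the $2$-form that we shall construct.

\begin{lemma}\label{lem:M}
Let $(\bar S,D)$ be an admissible completion, and let $R>0$. There are a nef and big $\Q$-divisor $M=\sum_{E\subset D}m_EE$ with all $m_E>R$, and a reduced divisor $\Delta\le D$ containing the essential components, with the following properties, where $\FF=\O_{\bar S}(K_{\bar S}+\Delta+\lceil M\rceil)$.
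\begin{enumerate}
\item If $E$ is inessential, then $M\cdot E=0$. If in addition $E\subset\Delta$, then $\FF|_E$ is trivial.
\item If $C$ is essential, then $m_C\in\Z$ and $\lfloor M\rfloor\cdot C>R$. Moreover, $\Delta+\lceil M\rceil=D+\lfloor M\rfloor$ in a neighbourhood of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the sum of the essential components. The connected components of $D-\Gamma$ are chains of rational curves, each meeting $\Gamma$ in one or two points. By admissibility, their intersection matrices are negative definite. So for every divisor $Z$ supported on $D$, there is a unique $\Q$-divisor $Z^*$ such that $Z^*-Z$ is supported on $D-\Gamma$ and $Z^*\cdot E=0$ for all inessential $E$.

Let $A$ be an effective ample divisor with support $D$. Replacing it by a multiple, we may assume that $A^*$ is integral. Since $(A^*-A)\cdot E<0$ for all inessential $E$, negative definiteness gives $A^*\ge A$. Therefore $A^*\cdot C\ge A\cdot C>0$ for all essential $C$. Put
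$$
M=\Gamma^*+\ell A^*
$$
for a large integer $\ell$. All the coefficients $m_E$ and all the numbers $M\cdot C$ tend to infinity with $\ell$, while the fractional part of $M$ stays fixed. So $M$ is nef and big, and the required inequalities hold. Let $\Delta$ be the sum of $\Gamma$ and of those chains on which all coefficients of $M$ are integers.

Consider a chain $E_1,\dots,E_l$ such that $E_1$ meets $\Gamma$, and let $b_i$ be the coefficient of $E_i$ in $\Gamma^*$. Then
\begin{equation}\label{eq:rec}
b_{i-1}+b_{i+1}=-E_i^2\,b_i,\qquad 1\le i\le l,
\end{equation}
where $b_0=1$, and $b_{l+1}$ is $0$ or $1$ according as the chain meets $\Gamma$ once or twice. If $b_1$ is an integer, then so are all the $b_i$. Thus a component $E$ which meets $\Gamma$ lies in $\Delta$ if and only if $m_E\in\Z$. This proves (2).

If the chain meets $\Gamma$ only once, then all $E_i^2\le-2$. By \eqref{eq:rec}, $b_l\neq0$ and the ratios $b_i/b_l$ increase strictly as $i$ decreases from $l$ to $0$. So $0<b_1<1$, and the chain is not contained in $\Delta$. Consequently, an inessential component $E\subset\Delta$ meets the rest of $D$ in exactly two points, both of which lie on $\Delta-E$. Hence $(K_{\bar S}+\Delta)\cdot E=0$ and $\lceil M\rceil\cdot E=M\cdot E=0$. This proves (1).
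\end{proof}

\subsection{Leading terms of Jacobians}
The next lemma is the form of the Dixmier--Joseph argument that we need. It makes no assumption on the order of $g$.

\begin{lemma}\label{lem:lead}
Let $C$ be an irreducible curve on a smooth surface with function field $K$, and let $t\in K$ satisfy $\ord_Ct=1$. Let $f=t^{-a}u$, where $a>0$ and $\ord_Cu=0$, and write $\bar u=u|_C$. Let $g\in K$ and $m\in\Z$ be such that $t^m\,df\wedge dg$ has at most a simple pole along $C$. Then there is $\varphi\in k(C)$ such that
\begin{equation}\label{eq:lead}
\Res_C(t^m\,df\wedge dg)=m\varphi\,\frac{d\bar u}{\bar u}-a\,d\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\ord_C$ to $K'=K(u^{1/a})$. The extension is unramified, and its residue field $\kappa$ is finite over $k(C)$. The element $y=tu^{-1/a}$ is a uniformizer, and $f=y^{-a}$. If $g=y^jw$, where $w$ lies in the valuation ring of $K'$ and has residue $\bar w\in\kappa$, then
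\begin{equation}\label{eq:y}
y^{a-j}\,df\wedge dg=-a\,\frac{dy}{y}\wedge dw .
\end{equation}
If $j<a-m$, the left-hand side has no pole. Then $d\bar w=0$, so $\bar w\in k$. Replacing $g$ by $g-\bar wy^j$ does not change $df\wedge dg$ and allows us to increase $j$. After finitely many steps we may take $j=a-m$. Then \eqref{eq:y} gives
$$
\Res_C(t^m\,df\wedge dg)=-a\,\bar u^{m/a}\,d\bar w .
$$
So \eqref{eq:lead} has the solution $\bar u^{m/a}\bar w$ in $\kappa$. Its trace divided by $[\kappa:k(C)]$ is a solution in $k(C)$.
\end{proof}

\subsection{Exact forms which are not Jacobians}
The following theorem does not require a symplectic form.

\begin{theorem}\label{thm:main}
Let $S$ be a smooth affine surface with an admissible completion, and let $U$ be a finite-dimensional space of regular $2$-forms on $S$. Then there is an exact regular $2$-form $\eta$ on $S$ such that no element of $\eta+U$ can be written as $df\wedge dg$ with $f\in\O(S)$ and $g\in k(S)$.
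\end{theorem}

\begin{proof}
Enlarging $U$, we may assume that it maps onto the finite-dimensional space $H^2_{\mathrm{dR}}(S)$. Then every coset of $U$ contains an exact form. So it suffices to find a coset which contains no form $df\wedge dg$.

Take $M$, $\Delta$ and $\FF$ as in Lemma \ref{lem:M}. We choose $R$ so large that $U\subset H^0(\bar S,K_{\bar S}+\lceil M\rceil)$, and that $R\ge2\gamma(C)+s(C)$ for every essential component $C$, where $\gamma(C)$ is the genus.

\smallskip
\noindent{\it Step 1: construction of $\eta$.} For each essential $C$, choose $t_C\in k(S)$ with $\ord_Ct_C=1$. The divisor $M-m_C\dv t_C$ does not contain $C$, so we may put
$$
\Theta_C=(M-m_C\dv t_C)|_C,\qquad\Lambda_C=\lfloor\Theta_C\rfloor .
$$
Since $D$ has normal crossings, $\Lambda_C=(\lfloor M\rfloor-m_C\dv t_C)|_C$. Thus $\deg\Lambda_C>R$. By Lemma \ref{lem:M}(2), the map $\eta\mapsto\Res_C(t_C^{m_C}\eta)$ identifies
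$$
\FF|_C\cong\O_C(K_C+\Sigma_C+\Lambda_C).
$$

By Lemma \ref{lem:M}(1), we can choose a nowhere vanishing section of $\FF$ on each chain of inessential components of $\Delta$. At each point of $\bigcup_C\Sigma_C$, choose a non-zero element of the fibre of $\FF$. If the point lies on one of these chains, we take the value of the section just chosen. With these values, Proposition \ref{prop:curve} provides a section $\sigma_C$ of $\FF|_C$ for each essential $C$. All these sections agree at the nodes of $\Delta$, so they define a section of $\FF|_\Delta$.

The divisor $M$ is nef and big, and its support has simple normal crossings. By the Kawamata--Viehweg vanishing theorem \cite{Kaw}, \cite{Vie},
$$
H^1(\bar S,\FF(-\Delta))=H^1(\bar S,K_{\bar S}+\lceil M\rceil)=0 .
$$
Hence our section lifts to some $\eta\in H^0(\bar S,\FF)$, which is a regular $2$-form on $S$. As $U\subset H^0(\bar S,\FF(-\Delta))$, every element of $\eta+U$ restricts to $\sigma_C$ on each essential $C$.

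Assume now that $df\wedge dg\in\eta+U$ with $f\in\O(S)$ and $g\in k(S)$. Since $\sigma_C\ne0$, the function $f$ is not constant.

\smallskip
\noindent{\it Step 2: choice of a boundary curve.} Put
$$
\lambda=\max_{E\subset D}\frac{-\ord_Ef}{m_E}>0 .
$$
As $f$ is regular on $S$, the $\Q$-divisor $G=\dv f+\lambda M$ is effective. The maximum is attained exactly at the components of $D$ which do not occur in $G$. If such a component $E$ is inessential, then $G\cdot E=0$, so $E$ is disjoint from the support of $G$. The maximum is then also attained at all neighbours of $E$. Since $D$ is connected, it is attained at an essential component $C$.

Write $m=m_C$, $t=t_C$, $a=\lambda m=-\ord_Cf$ and $u=t^af$. Then $G=\dv u+\lambda(M-m\dv t)$. Restricting $G$ to $C$, we obtain
\begin{equation}\label{eq:eff}
\dv\bar u+\frac am\,\Theta_C\ge0 .
\end{equation}

\smallskip
\noindent{\it Step 3: the contradiction.} By Lemma \ref{lem:lead}, there is $\varphi\in k(C)$, necessarily non-zero, such that
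$$
\sigma_C=\varphi\,\frac{d\psi}{\psi},\qquad\text{where }\ \psi=\frac{\bar u^m}{\varphi^a}.
$$
We claim that $\varphi\in H^0(C,\Lambda_C)$. Let $P\in C$, and let $\mu$ be the coefficient of $P$ in $\Theta_C$. If $\ord_P\psi\ne0$, then $d\psi/\psi$ has a simple pole at $P$, so
$$
\ord_P\varphi=\ord_P\sigma_C+1\ge-\lfloor\mu\rfloor .
$$
If $\ord_P\psi=0$, then \eqref{eq:eff} gives
$$
\ord_P\varphi=\frac ma\ord_P\bar u\ge-\mu .
$$
Since $\ord_P\varphi$ is an integer, again $\ord_P\varphi\ge-\lfloor\mu\rfloor$. This proves the claim, which contradicts the choice of $\sigma_C$.
\end{proof}

In particular, on such a surface there is a regular $1$-form which is not of the form $f\,dg+dh$ with $f,g,h\in\O(S)$. Taking $U=k\omega$ and $\eta=h\omega$, we obtain the following.

\begin{corollary}\label{cor:main}
Let $(S,\omega)$ be a symplectic affine surface with an admissible completion. Then there is $h\in\PP(S)$ such that
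\begin{equation}\label{eq:strong}
\{A,B\}\notin h+k\qquad\text{for all }A\in\O(S),\ B\in k(S).
\end{equation}
The simple Lie algebra $\LL(S)$ has width two.
\end{corollary}

\begin{proof}
By \eqref{eq:strong}, the element $\theta_h\in\LL(S)$ is not a bracket of two Hamiltonian vector fields. The upper bound is Proposition \ref{prop:simple}.
\end{proof}

Together with Propositions \ref{prop:simple} and \ref{prop:trich}, this proves Theorem A.

\subsection{Examples}

\begin{example}
Let $S$ be the complement of $r$ lines in general position in $\mathbb P^2$. For $r\ge4$ all the lines are essential, so $\LL(S)$ has width two for every symplectic form. For $r=1,2,3$ we get $\A^2$, $\mathbb G_m\times\A^1$ and $\mathbb G_m^2$. With the invariant forms, the width is then one. In the first two cases this holds because the derivation $\theta_x$ of $\O(S)$ is surjective, where $x$ is the first coordinate. For the third case see \cite[Section~4]{DKR}.
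\end{example}

\begin{example}\label{ex:hyp}
Give $x,y,z$ positive weights with greatest common divisor one. Let $S=\{F=0\}\subset\A^3$ be a smooth surface, endowed with its residue symplectic form, and let $F_0$ be the weighted homogeneous part of $F$ of highest degree. Assume that $V=\{F_0=0\}$ has an isolated singularity at the origin which is not of type $A_n$. Then $\LL(S)$ has width two.

Indeed, homogenize $F$ with a variable of weight one. This gives a projective surface in which the complement of $S$ is the smooth curve $C=(V\setminus\{0\})/\mathbb G_m$. Its singularities are cyclic quotient points on $C$, one for each orbit in $V\setminus\{0\}$ with non-trivial stabilizer. In the minimal resolution, each of them is replaced by a chain of rational curves of self-intersection at most $-2$, attached to $C$ at one end. So this completion is admissible, unless $C$ is rational and there are at most two such orbits. In that case the star-shaped resolution graph of $V$ is a chain of rational curves \cite{OW}. Then $V$ is a Gorenstein cyclic quotient singularity, hence of type $A_n$.

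For instance, the width is two for the surfaces $x^2+y^3+z^5=1$ and $x^d+y^d+z^d=1$, $d\ge3$.
\end{example}

\begin{example}
Non-rationality alone does not force width two. Any curve has an affine open subset $C$ with an \'etale map $x\colon C\to\A^1$. On $S=C\times\A^1$ with $\omega=dx\wedge dy$, the derivation $\theta_x=\partial/\partial y$ of $\O(S)$ is surjective. So $\LL(S)$ has width one.
\end{example}

\section{Hamiltonian vector fields in higher dimension}

Let $(S,\omega)$ be a symplectic affine surface with function field $K$. Denote by $\Xi$ the set of $c\in k$ such that $\{A,B\}=cAB$ for some $A,B\in K^*$. It contains $0$ and is stable under change of sign.

\begin{lemma}
The set $\Xi$ is countable.
\end{lemma}

\begin{proof}
Let $\frac{dA}A\wedge\frac{dB}B=c\,\omega$ with $c\ne0$. Then $A,B$ is a transcendence basis of $K$. By Puiseux's theorem, $K$ embeds into $k((t_1))((t_2))$ so that $A=t_1^N$ and $B=t_2^N$ for some $N$. For any $A',B'\in K^*$, the constant term of $\frac{dA'}{A'}\wedge\frac{dB'}{B'}$ with respect to $\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}$ is an integer, namely the determinant of the leading exponents of $A'$ and $B'$. The constant term of $\omega$ is $N^2/c$. Hence $\Xi\subset\Q c$.
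\end{proof}

Let $r\ge2$ be even. Choose an alternating bi-additive map $c\colon\Z^r\times\Z^r\to k$ whose matrix entries $c_{ij}$, $i<j$, are algebraically independent over $\Q(\Xi)$. It defines an invariant symplectic form on $\mathbb G_m^r$. The Poisson bracket on $X=S\times\mathbb G_m^r$ is given by
$$
\{Ax^\alpha,Bx^\beta\}=\big(\{A,B\}+c(\alpha,\beta)AB\big)x^{\alpha+\beta},\qquad A,B\in K,\quad\alpha,\beta\in\Z^r .
$$
If $\alpha$ and $\beta$ are linearly independent, then $c(\alpha,\beta)\notin\Xi$.

\begin{theorem}\label{thm:higher}
If $S$ has an admissible completion, then the simple Lie algebra $\LL(S\times\mathbb G_m^r)$ has width two.
\end{theorem}

\begin{proof}
Since $\PP(S)\subset\PP(X)$, by Proposition \ref{prop:simple} and Corollary \ref{cor:main} it suffices to prove the following. If $h\in\O(S)$ is not of the form $\{A,B\}$ with $A\in\O(S)$ and $B\in K$, then $h$ is not a bracket in $\O(X)$.

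Assume that $h=\{f,g\}$ with $f,g\in\O(X)$. Comparing the coefficients of $x^0$, we see that $f\notin\O(S)$. So there is an injective homomorphism $w\colon\Z^r\to\mathbb R$ such that, for the degree $\deg x^\beta=w(\beta)$, the leading term $Ax^\alpha$ of $f$ has $\alpha\ne0$. We work in the Poisson algebra of series $\sum B_\beta x^\beta$, $B_\beta\in K$, which have finitely many terms above any given degree. Put
$$
T_\beta\colon K\to K,\qquad T_\beta(B)=\{A,B\}+c(\alpha,\beta)AB,
$$
so that $\{Ax^\alpha,Bx^\beta\}=T_\beta(B)x^{\alpha+\beta}$. The operator $T_\beta$ depends only on $\beta$ modulo $\Q\alpha$, and it is injective for $\beta\notin\Q\alpha$. It is linear over the subfield of $K$ consisting of the elements which commute with $A$.

For a series $F$, write $F=F'+F''$, where $F'$ is the sum of the terms with exponent in $\Q\alpha$. The series with $F''=0$ form a field $K((\varepsilon))$, where $\varepsilon$ is a monomial of negative degree. On this field the bracket is $k((\varepsilon))$-linear.

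\smallskip
\noindent{\it Step 1: a normal form for $f$.} We proceed as for the Birkhoff normal form. Suppose that $f''$ has leading term $Rx^\delta$ with $R=T_\delta(B)$ for some $B\in K$. The element $u=Bx^{\delta-\alpha}$ has negative degree, so $\exp(\theta_u)$ is a Poisson automorphism preserving leading terms. It removes the term $Rx^\delta$ from $f$, and otherwise changes only terms of lower degree. We repeat this as long as possible.

Let $\Pi$ be the monoid generated by the differences $\beta-\alpha$, where $\beta$ runs over the exponents of the original $f$. It has finitely many elements above any given degree. Throughout the process, the exponents of $f$ stay in $\alpha+\Pi$, and those of $g$ stay in a fixed finite union of translates of $\Pi$. So the process stops or converges. We may thus assume that
\begin{equation}\label{eq:approx}
\{f,g\}=h+(\text{terms of negative degree}),
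\end{equation}
and that either $f''=0$, or the leading term $Rx^\delta$ of $f''$ has $R\notin\Imm T_\delta$. If $A\in k$, then each $T_\delta$ above is multiplication by a non-zero constant. In that case all coefficients remain in $\O(S)$, and we end with $f''=0$.

\smallskip
\noindent{\it Step 2: we may assume that $\{f',g'\}\in h+\varepsilon K[[\varepsilon]]$.} This is immediate if $f''=0$. So let $f''\ne0$, and hence $A\notin k$. Let $Bx^\beta$ be the leading term of $g$. Since $h\ne0$ and $h\ne\{A,B\}$, equation \eqref{eq:approx} forces $w(\alpha+\beta)>0$ and $T_\beta(B)=0$. Thus $\beta=q\alpha$ with $q\in\Q$, and $\{A,B\}=0$. So $B$ is algebraic over $k(A)$, and $dB=B_1\,dA$ with $B_1$ algebraic over $k(A)$.

Put $e=qB-AB_1$. If $e=0$, then $B^N/A^{qN}$ is constant for a denominator $N$ of $q$. The series $Bx^\beta\big(f/(Ax^\alpha)\big)^q$ is then algebraic over $k(f)$, so it commutes with $f$. We subtract it from $g$, which lowers the degree of $g$. This can happen only finitely many times, because $\deg g>-w(\alpha)$ and the exponents of $g$ stay in the same translates of $\Pi$. So we may assume that $e\ne0$.

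The series $\{f'',g\}$ has degree at most $w(\delta+\beta)$, and its coefficient of $x^{\delta+\beta}$ is
\begin{equation}\label{eq:coef}
\{R,B\}+c(\delta,\beta)RB=-T_\delta(B_1R)-c(\alpha,\delta)\,eR .
\end{equation}
Suppose that $w(\delta+\beta)>0$. By \eqref{eq:approx}, the terms of positive degree with exponent outside $\Q\alpha$ cancel in $\{f',g''\}+\{f'',g\}$. If $g''$ has leading term $Zx^\zeta$, then $\{f',g''\}$ has leading term $T_\zeta(Z)x^{\alpha+\zeta}$, since $T_\zeta$ is injective. It follows that $w(\alpha+\zeta)\le w(\delta+\beta)$. Hence \eqref{eq:coef} is either zero or equal to $-T_\delta(Z)$. As $c(\alpha,\delta)e$ is non-zero and commutes with $A$, we get $R\in\Imm T_\delta$, contrary to Step 1.

Since $\delta+\beta\ne0$, we conclude that $w(\delta+\beta)<0$. So $\{f'',g\}$ has negative degree, and the assertion of Step 2 follows from \eqref{eq:approx}.

\smallskip
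\noindent{\it Step 3: reduction to the surface.} As $h\ne0$, the series $f'\in K((\varepsilon))$ has a non-constant coefficient. Let $A_0$ be the first one. It belongs to $\O(S)$: either $A_0=A$, or $A\in k$ and all coefficients of $f$ are regular. Subtract the preceding terms from $f'$, and multiply $f'$ and $g'$ by opposite powers of $\varepsilon$. We obtain $F\in A_0+\varepsilon K[[\varepsilon]]$ and $G\in K((\varepsilon))$ with $\{F,G\}\in h+\varepsilon K[[\varepsilon]]$.

If $G$ has leading term $B\varepsilon^{-i}$ with $i>0$, then $\{A_0,B\}=0$, so $B$ is algebraic over $k(A_0)$. By Hensel's lemma, there is $\tilde B\in B+\varepsilon K[[\varepsilon]]$ which is algebraic over $k(F)$ and therefore commutes with $F$. We replace $G$ by $G-\tilde B\varepsilon^{-i}$. After finitely many steps $G\in K[[\varepsilon]]$. Setting $\varepsilon=0$ gives $h=\{A_0,G(0)\}$, a contradiction.
\end{proof}

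Theorem B follows from Theorem \ref{thm:higher}, Corollary \ref{cor:main} and Proposition \ref{prop:trich}.

\section{Concluding remarks}

Our results do not decide the width for the Danielewski surfaces $xy=p(z)$ with $\deg p\ge2$. Proposition \ref{prop:simple} bounds it by two for every $p$. However, each regular $2$-form on such a surface equals $dx\wedge dg$ with $g\in k[x^{\pm1},z]$, so the conclusion of Theorem \ref{thm:main} fails there. A lower bound would have to use the regularity of both functions.

\begin{question}
For which symplectic affine surfaces without an admissible completion does $\LL(S)$ have width one?
\end{question}

The varieties of Theorem B are products with tori. It is natural to ask whether Theorem A itself extends to higher dimension.

\begin{question}
Does $\LL(X)$ have width two for every symplectic affine variety $X$ of logarithmic general type?
\end{question}

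Finally, Lemma \ref{lem:lead} rests on the fact that the fractional powers of $f$ commute with $f$. We know no substitute for it for arbitrary vector fields.

\begin{question}
Is the width of $\Ve(S)$ greater than one for every smooth affine surface $S$ of logarithmic general type?
\end{question}

\end{document}
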